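\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dobs}{\operatorname{diam}_{\operatorname{obs}}}
\newcommand{\amod}{\alpha_{\operatorname{mod}}}

\begin{document}

\title[Ollivier curvature and finite dimensionality]{Ollivier curvature, finite dimensionality, and the observable diameter}
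\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Bishop--Gromov inequality for Markov chains with non-negative Ollivier curvature whose transition probabilities are bounded below. It states that the mutual information along the chain satisfies $I(X_k;X_n)\le N\log\frac{n}{n-k}$, and it needs neither reversibility nor any assumption on the invariant measure. We deduce that the walk stays within $O(\sqrt n)$ of a deterministic center, that the invariant measure is doubling on average at every scale, and a Gromov precompactness theorem. Our main application is that the observable diameter of such a chain is comparable to its mean distance. This gives Milman's spectral gap theorem without reversibility. For reversible chains, it determines the Cheeger constant, the spectral gap and both log-Sobolev constants from the distribution of a single distance function.
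\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the dimension of a Markov chain with non-negative Ollivier curvature. We consider four problems:
\begin{itemize}
\item The exact order of the Cheeger constant, the spectral gap and the log-Sobolev constants
\item Milman's theorem for non-reversible chains
\item Ollivier, Problem L: A Bishop--Gromov inequality
\item Brena, Hutchcroft, M\"unch: A diffusive bound for the random walk
\end{itemize}
We solve the first two up to constants depending only on the minimal transition probability $P_0$. In the last two, the pointwise statements are false for general chains, and we prove centered and averaged versions which have the optimal order. The pointwise statements for simple random walk on an unweighted graph are not settled here.

Milman \cite{Mi} discovered that concentration of measure implies isoperimetry on weighted manifolds with non-negative Ricci curvature. Erbar and Fathi \cite{EF} asked for a discrete version. M\"unch \cite{Mu} found one for reversible chains with non-negative Ollivier curvature: the Cheeger constant is at least $P_0/(12\dobs)$, where the observable diameter $\dobs$ is, roughly, the largest distance between two sets of measure $1/8$.

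This leaves open how large the observable diameter is. On the $k$-dimensional sphere it is $\sqrt k$ times smaller than the distance between two typical points, so the answer depends on the dimension. On manifolds one uses the Bishop--Gromov inequality and Cheng's eigenvalue estimate \cite{Ch}. Ollivier asked for a discrete Bishop--Gromov inequality in \cite[Problem~L]{Ol2}, and the following is known.
\begin{itemize}
\item Salez \cite{Sa} excluded expanders. M\"unch and Salez \cite{MS} gave quantitative bounds on expansion and mixing times, also for non-reversible chains.
\item Brena, Hutchcroft and M\"unch \cite{BHM} proved polynomial growth and diffusivity for transitive graphs. For finite graphs of bounded degree they showed $\E\, d(X_0,X_n)^2\lesssim n(\log n)^{3/2}$ on average over $X_0$. They conjectured the bound $Cn$ for every starting point.
\item Zhou \cite{Zh} proved that the relative entropy between the heat kernels started at $x$ and $y$ is $O(d(x,y)^2/t+d(x,y)/\sqrt t)$. He derived volume doubling from an additional diffusivity hypothesis.
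\item Bai, Cheng and Hua \cite{BCH} proved polynomial growth for unweighted graphs. Ding, Liu and Zhou \cite{DLZ} proved it for the number of vertices under arbitrary weights. Both proofs use the combinatorial distance.
\item Bai and Cheng \cite{BC} proved volume doubling for unweighted graphs with finitely many triangles.
\end{itemize}
Polynomial growth compares a ball with a single vertex. When it is used to estimate displacements or eigenvalues, a logarithm is lost. Our estimates compare any two scales, and they hold for arbitrary weights and for non-constant edge lengths.

In the statements below, the chain satisfies the assumptions of Section~\ref{sec:setup}. The constants $c,C,N$, and those hidden in $\lesssim$ and $\simeq$, depend only on $P_0$.

\subsection{Main results for a fixed starting point}

Brownian motion in $\mathbb R^k$ has mutual information $I(B_s;B_t)=\frac k2\log\frac{t}{t-s}$. Theorem~\ref{thm:information} says that every non-negatively curved chain is finite dimensional in this sense: from any starting point,
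\[
I(X_k;X_n)\le N\log\frac n{n-k}.
\]
In Theorem~\ref{thm:center} we deduce that there is a vertex $z$, depending only on the starting point and on $n$, with
\[
\E\, d(z,X_n)^2\le Cn.
\]
For a finite reversible chain started from its invariant measure, this yields $\E\, d(X_0,X_n)^2\le Cn$. Thus the conjecture of \cite{BHM} holds after centering, and it holds on average over the starting point.

\subsection{Main results for the invariant measure}

Now let the chain be finite, with invariant probability measure $m$. Define the Gaussian volume $Z_r(x)=\sum_y m(y)e^{-d(x,y)^2/r^2}$. Theorem~\ref{thm:BG} is the averaged Bishop--Gromov inequality
\[
\sum_x m(x)\log\frac{Z_s(x)}{Z_r(x)}\le 2N\log\frac sr+C,\qquad 0<r\le s.
\]
We measure the size of the chain by the mean distance
\begin{equation}\label{eq:R}
R:=1+\Big(\sum_{x,y}m(x)m(y)d(x,y)^2\Big)^{1/2}.
\end{equation}
The spaces $(V,d/R,m)$ form a precompact family (Corollary~\ref{cor:precompact}). Our main result, Theorem~\ref{thm:obs}, is
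\[
1+\dobs\simeq R.
\]
In other words, there is no concentration of measure beyond what the mean distance forces. Theorem~\ref{thm:mixing} shows that the mixing time is at least $cR^2$ from every starting point and at most $CR^2$ from a typical one. It also shows that every eigenvalue $\beta\neq1$ of the chain satisfies
\[
|\beta|\le\exp\big(-c/(1+\dobs)^2\big).
\]
None of these results assumes reversibility, which is essential for the isoperimetric argument in \cite{Mu}.

For reversible chains, we combine Theorem~\ref{thm:obs} with \cite{Mu} to obtain
\[
h\simeq\frac1R,\qquad\lambda_1\simeq\frac1{R^2},\qquad\alpha\simeq\amod\simeq\frac1{R_\psi^2},
\]
see Theorem~\ref{thm:constants}. Here $R_\psi$ is the sub-Gaussian norm of the distance to a barycenter. The lower bounds follow from \cite{Mu}. They are discrete counterparts of the estimates of Kannan, Lov\'asz and Simonovits \cite{KLS} and of Bobkov \cite{Bo} for log-concave measures. The matching upper bounds are the new part.

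Two examples show the limits of these results. The walk on $\{0,\dots,L\}$ with $P(x,x+1)=\frac1{12}$ and $P(x,x-1)=\frac16$ has non-negative curvature. Started at $L$ it is ballistic, and $m(B(L,2r))/m(B(L,r))$ grows exponentially in $r$. So centering and averaging cannot be omitted. On the hypercube $\{0,1\}^k$, we have $R\ge k/2$, while $\dobs$ has order $\sqrt k$. So the constants must depend on $P_0$. We have not tried to optimize this dependence.

\subsection{The method}

The information bound requires that the $n$-step laws from adjacent vertices differ by $O(1/n)$ in relative entropy. The bound of \cite{Zh} gives $O(1/\sqrt n)$, which is not enough. We obtain the order $1/n$ from a decay of oscillation for $\log P^nu$, taken modulo Lipschitz functions. The two-point comparison behind it is related to the method of Ishii and Lions \cite{IL} and to Wang's Harnack inequality \cite{Wa}.

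Under Bakry--\'Emery curvature bounds, a log-Harnack inequality is proved in \cite{DLZ2}. According to \cite{BCH,DLZ}, Brena, Hutchcroft and M\"unch have announced a proof of polynomial growth for reversible chains by gradient estimates. We have not seen that proof, and it may overlap with Section~\ref{sec:gradient}.

\section{Setup and notation}\label{sec:setup}

A \emph{lazy metric Markov chain} $G=(V,P,d)$ consists of
\begin{itemize}
\item a finite or countable set $V$ with at least two elements,
\item a stochastic matrix $P$ with symmetric support and $P(x,x)\ge\frac34$, where we write $x\sim y$ if $x\ne y$ and $P(x,y)>0$,
\item a metric $d$ such that any two vertices $x,y$ are joined by a geodesic, that is, a path $x=x_0\sim\dots\sim x_k=y$ with $\sum_i d(x_{i-1},x_i)=d(x,y)$.
\end{itemize}
\emph{Throughout the article} we make two assumptions. First, all edges have length at most one, and
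\[
P_0:=\inf_{x\sim y}P(x,y)d(x,y)^2>0.
\]
Second, the Ollivier curvature \cite{Ol1} is non-negative:
\[
\kappa(x,y):=1-\frac{W_1(P(x,\cdot),P(y,\cdot))}{d(x,y)}\ge0\qquad\text{for all }x\sim y.
\]
Here $W_1$ is the Wasserstein distance. For lazy chains, this is the same as non-negative curvature of the Laplacian $\Delta=P-I$ in the sense of \cite[Section~2]{Mu}. Hence a continuous time chain with total jump rate at most one is covered by taking $P=I+\Delta/4$.

On every edge we have $P(x,y)\ge P_0$ and $d(x,y)\ge\sqrt{P_0}$. So the degrees are bounded, and a geodesic of length $r$ has at most $r/\sqrt{P_0}$ edges. Summing along geodesics gives $W_1(P(x,\cdot),P(y,\cdot))\le d(x,y)$ for all $x,y$, and therefore
\[
\Lip(Pf)\le\Lip(f).
\]

The letters $c,C$ denote positive constants which depend only on $P_0$ and may change from line to line. We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ if $A\lesssim B\lesssim A$. Balls $B(x,r)$ are closed. We write $H(q|p)=\sum q\log(q/p)$ for the relative entropy and $I$ for the mutual information. We recall that $H(q|p)\le\chi^2(q|p):=\sum(q-p)^2/p$.

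We use two elementary facts repeatedly. Hoeffding's lemma says that $\log\E e^{S}\le\E S+b^2/8$ if $S$ takes values in an interval of length $b$. Moreover,
\begin{equation}\label{eq:exp}
e^t\ge1+t+t^2/3\qquad\text{for }|t|\le1.
\end{equation}

The next two lemmas are standard, compare \cite{BHM,BG,MS}.

\begin{lemma}\label{lem:conc}
If $\Lip(\phi)\le\lambda$, then
\[
e^{P^n\phi}\le P^ne^\phi\le e^{P^n\phi+n\lambda^2/2}.
\]
In particular, for $\Lip(g)\le1$, $r\ge0$ and every probability measure $q$,
\begin{gather*}
\PP_x\big(\pm(g(X_n)-P^ng(x))\ge r\big)\le e^{-r^2/(2n)},\\
W_1(q,P^n(x,\cdot))^2\le2nH(q|P^n(x,\cdot)).
\end{gather*}
\end{lemma}

\begin{proof}
The lower bound is Jensen's inequality. On the support of $P(x,\cdot)$, the values of $\phi$ lie in an interval of length $2\lambda$. Hoeffding's lemma gives the upper bound for $n=1$, and we can iterate because $\Lip(P\phi)\le\lambda$. The tail bound is Chernoff's inequality. For the last claim, use $\lambda\sum qg\le H(q|P^n(x,\cdot))+\log P^ne^{\lambda g}(x)$ and optimize over $\lambda$ and $g$.
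\end{proof}

\begin{lemma}\label{lem:coupling}
Let $x\neq y$, and let $x_1$ be the second vertex of a geodesic from $x$ to $y$. There is a coupling $(X,Y)$ of $P(x,\cdot)$ and $P(y,\cdot)$ with
\begin{gather*}
\E\, d(X,Y)\le d(x,y),\\
\PP(X=x_1,Y=y)=P(x,x_1),\qquad\PP(X=x,Y=y)\ge\tfrac14.
\end{gather*}
\end{lemma}

\begin{proof}
Start from an optimal coupling $\pi$. By laziness, $\pi(x,y)\ge\frac12$. For every $y'\ne y$, remove the mass $\pi(x_1,y')$ from both $(x_1,y')$ and $(x,y)$, and add it to both $(x_1,y)$ and $(x,y')$. The marginals are unchanged, and $(x,y)$ loses at most $P(x,x_1)\le\frac14$. The cost does not increase, since
\[
d(x_1,y)+d(x,y')\le d(x_1,y)+d(x,x_1)+d(x_1,y')=d(x,y)+d(x_1,y').\qedhere
\]
\end{proof}

\section{Gradient estimates}\label{sec:gradient}

In this section we compare the laws of the chain started from nearby vertices. Curvature controls Lipschitz functions, but it does not directly control logarithms. We get around this in two steps. First, we show that $\log P^nu$ is close to a Lipschitz function. Then we use that Lipschitz function as a weight in a coupling argument.

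\subsection{Decay of oscillation modulo Lipschitz functions}

\begin{definition}
For $\lambda,M\ge0$, let $\cC(\lambda,M)$ be the set of positive functions $u$ with
\[
\log u(y)-\log u(x)\le M+\lambda d(x,y)\qquad\text{for all }x,y\in V.
\]
\end{definition}

Equivalently, $e^{\phi-M}\le u\le e^\phi$ for some $\phi$ with $\Lip(\phi)\le\lambda$. One can take $\phi=\sup_y\,(\log u(y)-\lambda d(\cdot,y))$.

\begin{lemma}\label{lem:osc}
Let $\theta=P_0/1024$ and $0<\lambda\le\theta/16$. Let $u\in\cC(\lambda,M)$, and let $n$ be an integer with
\[
\frac{\theta M}{128\lambda^2}\le n\le\frac{\theta M}{64\lambda^2}.
\]
Then $P^nu\in\cC\big(3\lambda,(1-\theta/4)M\big)$.
\end{lemma}

\begin{proof}
Choose $\phi$ as above and set $E_k=\log P^ku-P^k\phi$. By Lemma~\ref{lem:conc},
\begin{equation}\label{eq:Ek}
-M\le E_k\le k\lambda^2/2.
\end{equation}
Put $\sigma=2\lambda/\theta\le\frac18$ and $\gamma=16\theta\sigma^2$, so that $M/2\le n\gamma\le M$. We claim that for $0\le k\le n$ and all $x,y$,
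\begin{equation}\label{eq:twopoint}
\frac{E_k(y)}\theta-E_k(x)\le\sigma d(x,y)+b_k,\qquad b_k:=M-k\gamma+\frac{n\lambda^2}{2\theta}.
\end{equation}
If $k=0$ or $x=y$, this follows from \eqref{eq:Ek}. Assume that \eqref{eq:twopoint} holds for some $k<n$, and let $x\ne y$. Take the coupling $(X,Y)$ from Lemma~\ref{lem:coupling}. With $\psi=P^k\phi$, define
\begin{gather*}
\xi=\psi(X)-P\psi(x),\qquad\eta=\psi(Y)-P\psi(y),\\
T=\xi-\frac\eta\theta-\sigma\big(d(X,Y)-d(x,y)\big).
\end{gather*}
Then $\E T\ge0$ and $|T|\le2\lambda+2\lambda/\theta+2\sigma\le4\sigma$. Put
\[
Z=E_k(Y)+\eta,\qquad U=\log\E[e^T\,|\,Y].
\]
By definition, $E_{k+1}(y)=\log\E e^Z$ and $E_{k+1}(x)=\log\E e^{E_k(X)+\xi}$. Applying \eqref{eq:twopoint} to the pair $(X,Y)$ and conditioning on $Y$, we get
\[
E_{k+1}(x)\ge-\sigma d(x,y)-b_k+\log\E e^{Z/\theta+U}.
\]
Let $t=\theta/(1-\theta)\le2\theta$. H\"older's inequality gives
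\[
\E e^Z\le(\E e^{Z/\theta+U})^\theta(\E e^{-tU})^{1-\theta}.
\]
As $|U|\le4\sigma$, Hoeffding's lemma gives $\log\E e^{-tU}\le-t\,\E U+8t^2\sigma^2$. Hence,
\begin{equation}\label{eq:step}
E_{k+1}(x)\ge\frac{E_{k+1}(y)}\theta-\sigma d(x,y)-b_k+\E U-16\theta\sigma^2.
\end{equation}

We now bound $\E U$ from below. Since $|T-\E[T|Y]|\le8\sigma\le1$, inequality \eqref{eq:exp} yields
\[
U\ge\E[T|Y]+\log\big(1+\tfrac13\Var(T|Y)\big)\ge\E[T|Y]+\tfrac14\Var(T|Y).
\]
The outcomes $(x_1,y)$ and $(x,y)$ have the same second coordinate. Their probabilities are $p=P(x,x_1)$ and some $q\ge\frac14\ge p$. The corresponding values of $T$ differ by at least $(\sigma-\lambda)d(x,x_1)\ge\sigma d(x,x_1)/2$. Therefore,
\[
\E\Var(T|Y)\ge\frac{pq}{p+q}\cdot\frac{\sigma^2d(x,x_1)^2}4\ge\frac{P_0\sigma^2}8.
\]
Thus $\E U\ge P_0\sigma^2/32=32\theta\sigma^2$, and \eqref{eq:step} is \eqref{eq:twopoint} for $k+1$. This proves the claim.

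Finally, multiply \eqref{eq:twopoint} for $k=n$ by $\theta$. We have $\theta\sigma=2\lambda$ and $\theta b_n\le\theta M/2+\theta M/128$. Together with $E_n\ge-M$, this gives
\[
E_n(y)-E_n(x)\le(1-\theta)M+\theta b_n+2\lambda d(x,y)\le(1-\theta/4)M+2\lambda d(x,y).
\]
The lemma follows as $\Lip(P^n\phi)\le\lambda$.
\end{proof}

\begin{corollary}\label{cor:osc}
There are constants $c_1>0$ and $C_1\ge2$ such that for $1\le M\le c_1n$ and $u\in\cC(0,M)$,
\[
P^nu\in\cC\big(C_1\sqrt{M/n},\,M/8\big).
\]
\end{corollary}

\begin{proof}
Fix $J$ with $(1-\theta/4)^J\le\frac18$. For $j\le J$ set
\[
\lambda_j=3^j\sqrt{M/n},\qquad M_j=(1-\theta/4)^jM,\qquad n_j=\Big\lfloor\frac{\theta M_j}{64\lambda_j^2}\Big\rfloor.
\]
If $c_1$ is small enough, then $\lambda_j\le\theta/16$ and $n_j\ge1$ for all $j<J$. So Lemma~\ref{lem:osc} shows that $P^{n_j}$ maps $\cC(\lambda_j,M_j)$ to $\cC(\lambda_{j+1},M_{j+1})$. Moreover, $n':=\sum_{j<J}n_j\le n$. We apply these $J$ steps to $P^{n-n'}u\in\cC(0,M)\subseteq\cC(\lambda_0,M_0)$.
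\end{proof}

\subsection{A weighted coupling estimate}

For constant $\phi$, the next lemma is the known total variation bound, see \cite{Sa,MS}.

\begin{lemma}\label{lem:weighted}
Let $0<\lambda\le P_0/288$ and $k=\lceil\lambda^{-2}\rceil$. Suppose $0\le u\le e^\phi$ with $\Lip(\phi)\le\lambda$. Then for all $x,y$,
\[
P^ku(y)-P^ku(x)\lesssim\lambda\, d(x,y)\,e^{P^k\phi(y)}.
\]
\end{lemma}

\begin{proof}
Run a coupling $(X_j,Y_j)$ from $(x,y)$ which uses Lemma~\ref{lem:coupling} until the two walks meet and moves them together afterwards. Let $\mathcal F_j$ be its filtration and $D_j=d(X_j,Y_j)$. Given $\mathcal F_j$, the variable
\[
\eta_j=P^{k-j-1}\phi(Y_{j+1})-P^{k-j}\phi(Y_j)
\]
is centered and lies in an interval of length $2\lambda$. Let $\QQ$ be the law obtained by reweighting step $j$ with
\[
w_j=e^{\eta_j}/\E[e^{\eta_j}|\mathcal F_j]\in[e^{-2\lambda},e^{2\lambda}].
\]
We have $\phi(Y_k)=P^k\phi(y)+\sum_{j<k}\eta_j$ and $\E[e^{\eta_j}|\mathcal F_j]\le e^{\lambda^2/2}$. As $k\lambda^2\le2$,
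\[
P^ku(y)-P^ku(x)\le\E[e^{\phi(Y_k)};D_k>0]\le e^{1+P^k\phi(y)}\,\QQ(D_k>0).
\]

It remains to estimate this probability. On $\{D_j>0\}$, the increment $\delta=D_{j+1}-D_j$ satisfies $|\delta|\le2$ and
\[
\E_\QQ[\delta|\mathcal F_j]\le2(e^{2\lambda}-1)\le8\lambda,\qquad\E_\QQ[\delta^2|\mathcal F_j]\ge e^{-2\lambda}P_0\ge P_0/3.
\]
Let $\beta=144\lambda/P_0\le\frac12$ and $\omega(r)=1-e^{-\beta r}$. By \eqref{eq:exp},
\[
\E_\QQ[\omega(D_{j+1})-\omega(D_j)|\mathcal F_j]\le-\frac{\beta^2P_0}{18}e^{-\beta D_j}1_{\{D_j>0\}}.
\]
Consequently,
\[
\E_\QQ\,\omega(D_j)\le\beta D_0,\qquad\sum_{j<k}\E_\QQ[e^{-\beta D_j};D_j>0]\le\frac{18D_0}{\beta P_0}.
\]
Since $1=\omega(D_j)+e^{-\beta D_j}$, we conclude
\[
\QQ(D_k>0)\le\frac1k\sum_{j<k}\QQ(D_j>0)\le\beta D_0+\frac{18D_0}{k\beta P_0}\lesssim\lambda D_0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:gradient}
For $0\le f\le1$, $n\ge1$ and $x\sim y$,
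\[
|P^nf(y)-P^nf(x)|\lesssim\frac1{\sqrt n}\Big(P^nf(x)\vee\frac1n\Big)^{3/4}.
\]
\end{theorem}

\begin{proof}
The claim is trivial for bounded $n$, so assume that $n$ is large. Set
\[
\eps=P^nf(x)\vee\tfrac1n,\qquad M=\log(e/\eps),\qquad\lambda=C_1\sqrt{2M/n},\qquad k=\lceil\lambda^{-2}\rceil.
\]
As $1\le M\le1+\log n$, we have $\lambda\le P_0/288$, $k\le n/2$ and $M\le c_1n/2$. The function $f+\eps$ lies in $\cC(0,M)$. By Corollary~\ref{cor:osc}, the function $v=P^{n-k}(f+\eps)$ satisfies $v\le e^\phi\le e^{M/8}v$ for some $\phi$ with $\Lip(\phi)\le\lambda$. We apply Lemma~\ref{lem:weighted} to $v$ in both directions, and then Jensen's inequality:
\[
|P^nf(y)-P^nf(x)|\lesssim\lambda e^{P^k\phi(x)}\le\lambda e^{M/8}P^kv(x)\le2\lambda e^{M/8}\eps.
\]
The claim follows from $\sqrt Me^{M/8}\lesssim\eps^{-1/4}$.
\end{proof}

Summing along a geodesic, we recover the bound
\begin{equation}\label{eq:TV}
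\|P^n(x,\cdot)-P^n(y,\cdot)\|_\TV\lesssim d(x,y)/\sqrt n.
\end{equation}

\subsection{Entropy estimates}

The exponent $3/4$ in Theorem~\ref{thm:gradient} is larger than $1/2$. This makes the likelihood ratio square integrable on the right scale.

\begin{corollary}\label{cor:chi}
There is a constant $N$ such that for all $n\ge0$ and all $x,y$ with $P(x,y)>0$,
\[
\chi^2\big(P^n(y,\cdot)\,\big|\,P^{n+1}(x,\cdot)\big)\le\frac N{n+1}.
\]
\end{corollary}

\begin{proof}
Let $p=P^{n+1}(x,\cdot)$ and $q=P^n(y,\cdot)$. Then $f:=q/p\le1/P_0$, which settles $n=0$. Let $n\ge1$ and $A\subseteq V$. The number $p(A)$ is an average of $P^n(y',A)$ over vertices $y'$ equal or adjacent to $x$, and $P^n(x,A)\le\frac43p(A)$. So Theorem~\ref{thm:gradient} gives
\[
|q(A)-p(A)|\lesssim n^{-1/2}\big(p(A)\vee n^{-1}\big)^{3/4}.
\]
For $A=\{f>1+t\}$ and for $A=\{f<1-t\}$, the left side is at least $tp(A)$. Hence $p(|f-1|>t)\lesssim n^{-1}+t^{-4}n^{-2}$, and
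\[
\chi^2(q|p)=\int_0^{1/P_0}2t\,p(|f-1|>t)\,dt\lesssim\frac1n+\int_{n^{-1/2}}^\infty\frac{dt}{t^3n^2}\lesssim\frac1n.\qedhere
\]
\end{proof}

We also need an estimate for distant vertices. Their $n$-step laws have different supports, so we add a random delay and set
\[
Q_n=\sum_{k\ge0}2^{-k-1}P^{n+k}.
\]

\begin{corollary}\label{cor:harnack}
There is a constant $C_2\ge1$ such that for all $n\ge1$ and all $x,y$,
\[
H\big(P^n(x,\cdot)\,\big|\,Q_n(y,\cdot)\big)\le C_2\big(1+d(x,y)^2/n\big).
\]
\end{corollary}

\begin{proof}
Write $r=d(x,y)$, $p=P^n(x,\cdot)$ and $L=\log(p/Q_n(y,\cdot))$. If a geodesic from $y$ to $x$ has $k$ edges, then $Q_n(y,\cdot)\ge2^{-k-1}P_0^k\,p$. Hence $L\lesssim1+r$. This proves the claim unless $1+r\le cn$, where we are free to choose $c$ small.

For $1\le M\le c_1n$, let $A=\{L>M+\log2\}$. Since $Q_n\ge P^n/2$, we have $P^n(y,A)\le e^{-M}$. Corollary~\ref{cor:osc} applied to $u=1_A\vee e^{-M}$ gives
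\[
p(A)\le2\exp\big(-M+M/8+C_1r\sqrt{M/n}\big)\le2\exp\big(-3M/4+2C_1^2r^2/n\big).
\]
So $p(L>M+\log2)\le2e^{-M/2}$ for $M_0\le M\le c_1n$, where $M_0=1+8C_1^2r^2/n$. This range is non-empty if $c$ is small. Integrating the tail, we obtain
\[
\sum pL\lesssim M_0+(1+r)e^{-c_1n/2}\lesssim1+r^2/n.\qedhere
\]
\end{proof}

\section{Non-negative curvature and dimension}

In this section we turn the gradient estimates into statements about dimension. From now on, $N$ is the constant of Corollary~\ref{cor:chi}.

\subsection{Mutual information}

\begin{theorem}\label{thm:information}
For every starting point $x$ and all $0\le k<n$,
\[
I(X_k;X_n)=\E_x\,H\big(P^{n-k}(X_k,\cdot)\,\big|\,P^n(x,\cdot)\big)\le N\log\frac n{n-k}.
\]
\end{theorem}

\begin{proof}
We telescope
\[
\log\frac{P^{n-k}(X_k,X_n)}{P^n(x,X_n)}=\sum_{j<k}\log\frac{P^{n-j-1}(X_{j+1},X_n)}{P^{n-j}(X_j,X_n)}.
\]
Given $X_j$ and $X_{j+1}$, the $j$-th term has expectation
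\[
H\big(P^{n-j-1}(X_{j+1},\cdot)\,\big|\,P^{n-j}(X_j,\cdot)\big).
\]
By Corollary~\ref{cor:chi}, this is at most $N/(n-j)$. Summing over $j<k$ proves the theorem.
\end{proof}

\subsection{Diffusivity}

Lemma~\ref{lem:conc} says that each single Lipschitz function of $X_n$ fluctuates on the scale $\sqrt n$. This alone allows the law of $X_n$ to spread over a much larger region, as it does on a high dimensional torus. The information bound rules that out.

\begin{theorem}\label{thm:center}
For all $x\in V$ and $n\ge1$ there is a vertex $z=z_n(x)$ such that
\[
\PP_x\big(d(z,X_n)\ge C\sqrt n+r\big)\le e^{-r^2/(2n)}\qquad\text{for all }r\ge0.
\]
In particular, $\E_x\,d(z,X_n)^2\lesssim n$.
\end{theorem}

\begin{proof}
For a probability measure $p$, let $S(p)=\sum_{v,w}p(v)p(w)d(v,w)$. Then $S(p)\le S(q)+2W_1(p,q)$ for all $p,q$. Set $s_n=\sup_xS(P^n(x,\cdot))$, so that $s_1\le2$.

Let $n\ge2$ and $j=\lceil n/2\rceil$. By Theorem~\ref{thm:information} with $k=n-j$, every $x$ admits a vertex $y$ with
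\[
H\big(P^j(y,\cdot)\,\big|\,P^n(x,\cdot)\big)\le N\log2.
\]
Lemma~\ref{lem:conc} now gives $s_n\le s_j+2\sqrt{2nN\log2}$. As $j\le2n/3$, induction yields $s_n\lesssim\sqrt n$. Hence some $z$ satisfies $\E_x\,d(z,X_n)\lesssim\sqrt n$. We conclude by applying Lemma~\ref{lem:conc} to $g=d(z,\cdot)$.
\end{proof}

\emph{For the rest of the article, $V$ is finite}, and $m$ is the invariant probability measure.

\begin{corollary}\label{cor:diffusive}
If $G$ is reversible, then
\[
\sum_xm(x)\,\E_x\,d(x,X_n)^2\lesssim n.
\]
\end{corollary}

\begin{proof}
Start the chain from $m$. Given $X_k$, the vertices $X_0$ and $X_{2k}$ both have law $P^k(X_k,\cdot)$, by reversibility. So both are within $O(\sqrt k)$ of $z_k(X_k)$ in mean square. For odd $n$, one further step adds at most one to the distance.
\end{proof}

\begin{remark}
In \cite{BHM}, the walk $(Y_n)$ on a graph of degree at most $D$ has holding probability $1/2$. If its kernel $K$ has non-negative curvature, then $P=(I+K)/2$ satisfies our assumptions with $P_0\ge1/(4D)$. We can write $X_{2n}=Y_T$ for an independent binomial time $T$ with $\E(T-n)^2=n/2$, and $d(Y_n,Y_T)\le|T-n|$. So the mean square bounds above also hold for $Y_n$. In particular, the factor $(\log n)^{3/2}$ in the averaged displacement bound of \cite{BHM} can be removed, at the price of a larger constant depending on $D$.
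\end{remark}

\subsection{Volume doubling and precompactness}

Recall that $Z_r(x)=\sum_ym(y)e^{-d(x,y)^2/r^2}$. We write
\[
\Phi(r)=-\sum_xm(x)\log Z_r(x),
\]
which is non-increasing in $r$.

\begin{theorem}\label{thm:BG}
For all $0<r\le s$,
\[
\Phi(r)-\Phi(s)=\sum_xm(x)\log\frac{Z_s(x)}{Z_r(x)}\le2N\log\frac sr+C.
\]
\end{theorem}

\begin{proof}
Start the chain from $m$ and put
\[
I_n=I(X_0;X_n)=\sum_xm(x)H(P^n(x,\cdot)|m).
\]
Let $1\le n\le n'$ and $k=n'-n$. The chain rule and Theorem~\ref{thm:information} give
\begin{equation}\label{eq:Idecay}
I_n=I(X_k;X_{n'})\le I(X_0;X_{n'})+I(X_k;X_{n'}|X_0)\le I_{n'}+N\log\frac{n'}n.
\end{equation}

We next bound $I_n$ from above. Fix $x$ and let $p=P^n(x,\cdot)$. For any probability measure $\nu$, compare the measures $\nu(y)p(w)$ and $m(y)Q_n(y,w)$ on $V^2$. Their second marginals are $p$ and $m$. By data processing and Corollary~\ref{cor:harnack},
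\[
H(p|m)\le H(\nu|m)+C_2\sum_y\nu(y)\big(1+d(x,y)^2/n\big).
\]
Choosing $\nu(y)$ proportional to $m(y)e^{-C_2d(x,y)^2/n}$ and averaging over $x$, we get
\begin{equation}\label{eq:Iupper}
I_n\le\Phi\big(\sqrt{n/C_2}\big)+C_2.
\end{equation}

For the lower bound, let $z=z_n(x)$. The variational formula for the entropy gives
\[
H(p|m)\ge-\frac2{r^2}\E_x\,d(z,X_n)^2-\log\sum_ym(y)e^{-2d(z,y)^2/r^2}.
\]
Since $d(X_n,y)^2\le2d(z,X_n)^2+2d(z,y)^2$, the last sum is at most $e^{2d(z,X_n)^2/r^2}Z_r(X_n)$. We take logarithms and expectations, and average over $x$. As $X_n$ has law $m$, Theorem~\ref{thm:center} yields
\begin{equation}\label{eq:Ilower}
I_n\ge\Phi(r)-Cn/r^2.
\end{equation}

Now put $n=\lceil r^2\rceil$ and $n'=\lceil C_2s^2\rceil$, so that $1\le n'/n\le2C_2s^2/r^2$. We have $\Phi(r)\le I_n+C$. For $r\ge1$, this is \eqref{eq:Ilower}. For $r<1$, it holds because $\Phi(r)$ is at most the Shannon entropy of $m$, which exceeds $I_1$ by at most the logarithm of the maximal size of the support of $P(x,\cdot)$. Combining this with \eqref{eq:Idecay}, and with \eqref{eq:Iupper} at time $n'$, proves the theorem.
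\end{proof}

In terms of balls, the theorem says that most vertices are doubling on any given scale.

\begin{corollary}
For every $\delta\in(0,1)$ there is $K=K(\delta,P_0)$ such that for all $r>0$,
\[
m\big(\{x:m(B(x,2r))>K\,m(B(x,r))\}\big)\le\delta.
\]
\end{corollary}

\begin{proof}
Let $Y=C/\delta\ge1$ and $t=r\sqrt{3/(8Y)}$. By Theorem~\ref{thm:BG} and Markov's inequality, all $x$ outside a set of measure $\delta$ satisfy
\[
Z_{2t}(x)\le e^YZ_t(x),\qquad Z_{2r}(x)\le K'Z_t(x),
\]
where $K'=K'(\delta,P_0)$. Let $\nu(y)=m(y)e^{-d(x,y)^2/t^2}/Z_t(x)$. By Jensen's inequality, the first bound gives $\sum_y\nu(y)d(x,y)^2\le\frac43Yt^2=r^2/2$. Hence $m(B(x,r))\ge Z_t(x)\nu(B(x,r))\ge Z_t(x)/2$. On the other hand, $m(B(x,2r))\le eZ_{2r}(x)$.
\end{proof}

We recall the mean distance $R$ from \eqref{eq:R}.

\begin{corollary}\label{cor:precompact}
For every $\delta\in(0,1)$ there is $L=L(\delta,P_0)$ such that at most $L$ balls of radius $\delta R$ cover a set of measure at least $1-\delta$. Hence, for fixed $P_0$, the spaces $(V,d/R,m)$ form a relatively compact family in the Gromov--Prokhorov topology.
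\end{corollary}

\begin{proof}
Jensen's inequality gives $\Phi(R)\le1$. So $\Phi(\tau R)\le C\log(e/\tau)$ for $\tau\in(0,1)$. Put $K=C\delta^{-1}\log(e/\tau)$, and choose $\tau$ so small that $\tau\sqrt{K+1}\le\delta/2$. The set $A=\{x:Z_{\tau R}(x)\ge e^{-K}\}$ has measure at least $1-\delta$, and every $x\in A$ satisfies
\[
m(B(x,\delta R/2))\ge e^{-K}-e^{-K-1}\ge e^{-K}/2.
\]
Take a maximal subset of $A$ with mutual distances larger than $\delta R$. It has at most $2e^K$ points, and the balls of radius $\delta R$ around them cover $A$.

This covering property and tightness of the distance distributions imply relative compactness, see \cite[Proposition~7.1]{GPW}. Tightness holds here because $d/R$ has second moment at most one.
\end{proof}

\section{Non-negative curvature and the observable diameter}

Following \cite{Mu}, we define
\[
\dobs^{(\eps)}=\max\{d(A,B):m(A)\ge\eps,\ m(\cl(B))\ge\eps\},
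\]
where $\cl(B)$ consists of $B$ and its neighbors. We abbreviate $\dobs=\dobs^{(1/8)}$. Reversibility is not assumed until Section~\ref{sec:reversible}.

\subsection{A Borell type lemma}

For a log-concave measure, a ball containing most of the mass controls the entire tail \cite{Bor}. The following discrete version comes with a Lyapunov function.

\begin{lemma}\label{lem:borell}
Let $\rho\ge1$ and suppose that $m(B(o,\rho))\ge\frac23$. Let $g=d(o,\cdot)$. Then there are an integer $n\in[\rho^2,C\rho^2]$ and a number $a\in[c/\rho,1/\rho]$ such that
\[
P^ne^{ag}\le(1-c)e^{ag}+2.
\]
In particular, $\sum_xm(x)e^{ag(x)}\le C$ and $R\le C\rho$.
\end{lemma}

\begin{proof}
We use a small number $\eta\in(0,1)$ and an integer $L\ge4/\eta$ which is large in terms of $\eta$. Both will depend only on $P_0$. Until the last paragraph, the constants $C$ do not depend on them.

Among the $L$ disjoint annuli $\{s/L<g\le sL\}$ with $s=\lceil\rho\rceil L^{2j+1}$ and $0\le j<L$, one has measure at most $1/L$. Fix this $s$, and put $n=s^2$ and $B=B(o,\rho)$. Note that $\rho\le s/L\le\eta s$ and $\eta s\ge4$.

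The stationary chain satisfies $\PP(X_0\in B,X_n\in B)\ge\frac13$. So some $x\in B$ has $P^n(x,B)\ge\frac13$, and Lemma~\ref{lem:conc} forces $P^ng(x)\le\rho+2s$. As $P^ng$ is $1$-Lipschitz, $P^ng\le5s$ on $B(o,s)$. By Lemma~\ref{lem:conc} again, for large $L$,
\begin{equation}\label{eq:moments}
P^n(g^4)(x)\le Cs^4,\qquad P^n(x,\{g>sL\})\le1/L\qquad\text{for }x\in B(o,s).
\end{equation}
By stationarity, there is $x_0\in B$ for which $P^n(x_0,\cdot)$ gives mass at most $2/L$ to the chosen annulus. Hence $P^n(x_0,\{g>s/L\})\le3/L$. By \eqref{eq:TV}, this extends to
\[
P^n(x,\{g>s/L\})\le C\eta\qquad\text{for }x\in B(o,\eta s).
\]
The Cauchy--Schwarz inequality and \eqref{eq:moments} now give
\[
P^n(g^2)(x_0)\le Cs^2L^{-1/2},\qquad P^n(g^2)\le Cs^2\eta^{1/2}\quad\text{on }B(o,\eta s).
\]

Let $x\in B(o,\eta s)$ and $y\sim x$. We compare both $P^n(x,\cdot)$ and $P^n(y,\cdot)$ with $P^{n+1}(x,\cdot)$, using Corollary~\ref{cor:chi}:
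\[
|P^ng(y)-P^ng(x)|\le2\sqrt{N/n}\,\big(P^{n+1}(g^2)(x)\big)^{1/2}\le C\big(\eta^{1/4}+1/s\big).
\]
Recall that $1/s\le\eta$ and $d(x,y)\ge\sqrt{P_0}$. We fix $\eta$ so that the right side is at most $d(x,y)/16$. Then we fix $L$ so that $P^ng(x_0)\le\eta s/8$. Every $x\in B(o,\eta s)$ is joined to $x_0$, via $o$, by a path of length at most $2\eta s$ inside this ball. Therefore,
\[
P^ng\le\eta s/4\qquad\text{on }B(o,\eta s).
\]
If $g(x)>\eta s$, a geodesic from $o$ to $x$ contains a vertex $x'$ with $\eta s-1<g(x')\le\eta s$. Hence,
\[
P^ng(x)\le P^ng(x')+d(x',x)\le g(x)-\eta s/2.
\]

Put $a=\eta/(2s)$. Lemma~\ref{lem:conc} gives $P^ne^{ag}\le\exp(aP^ng+\eta^2/8)$. This is at most $2$ on $B(o,\eta s)$ and at most $e^{-\eta^2/8}e^{ag}$ elsewhere, which is the first claim. Integrating it against $m$ bounds the exponential moment of $g$, and this in turn bounds $R$.
\end{proof}

The lemma shows that there is a constant $c_0\in(0,1)$ with the following property:
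\begin{equation}\label{eq:smallballs}
\text{if }c_0R\ge1,\text{ then }m(B(x,c_0R))<\tfrac23\text{ for all }x\in V.
\end{equation}

\subsection{Observable diameter versus mean distance}

We come to the main result.

\begin{theorem}\label{thm:obs}
Let $G$ be a finite lazy metric Markov chain with non-negative Ollivier curvature, not necessarily reversible. Then
\[
1+\dobs\simeq R.
\]
\end{theorem}

\begin{proof}
If $A$ and $\cl(B)$ both have measure at least $1/8$, then $d(A,\cl(B))\le8R$. So $\dobs\le1+8R$.

For the reverse inequality, we may assume $c_0R\ge1$. Let $\delta=\min(c_0/2,1/40)$. By Corollary~\ref{cor:precompact}, there are balls $B(z_i,\delta R)$, $1\le i\le L$, covering a set of measure at least $1-\delta$, where $L$ depends only on $P_0$. Divide $(\delta R,2\delta R]$ into $\lceil L/\delta\rceil$ intervals of equal length $w$, so that $w\simeq R$. For each $i$, one of these intervals, say $(r_i,r_i+w]$, satisfies
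\[
m\big(B(z_i,r_i+w)\setminus B(z_i,r_i)\big)\le\delta/L.
\]
Define
\[
U_i=B(z_i,r_i)\setminus\bigcup_{j<i}B(z_j,r_j+w).
\]
These sets have mutual distances at least $w$. Their union contains every covered vertex outside the $L$ annuli, so it has measure at least $1-2\delta\ge19/20$. By \eqref{eq:smallballs}, each $U_i$ has measure less than $2/3$.

We distribute the sets $U_i$ one at a time between two groups, always adding to the lighter one. In the end, the measures of the two unions differ by at most $2/3$. So both are at least $\frac12(\frac{19}{20}-\frac23)>\frac18$, and $\dobs\ge w$.
\end{proof}

Under a positive curvature bound $K$, the Bonnet--Myers theorem of \cite{Ol1} gives a diameter of order at most $1/K$. The mean distance obeys the Riemannian scaling instead.

\begin{corollary}
If $\kappa(x,y)\ge K>0$ for all $x\sim y$, then $R\lesssim1/\sqrt K$.
\end{corollary}

\begin{proof}
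Let $\Lip(f)\le1$, so that $\Lip(P^jf)\le(1-K)^j$. As in \cite{Ol1}, we decompose the variance:
\[
\Var_m(f)=\sum_{j\ge0}\sum_xm(x)\Var_{P(x,\cdot)}(P^jf)\le\sum_{j\ge0}(1-K)^{2j}\le\frac1K.
\]
Let $A,B$ attain $\dobs$ and take $f=d(A,\cdot)$. Then
\begin{equation}\label{eq:variance}
\Var_m(f)\ge\tfrac1{64}(\dobs-1)_+^2,
\end{equation}
and the claim follows from Theorem~\ref{thm:obs}.
\end{proof}

\subsection{Mixing and spectral gap without reversibility}

From now on, $o$ is a barycenter, that is, a minimizer of $\sum_xm(x)d(o,x)^2$. We write $g=d(o,\cdot)$ and note that $\sum_xm(x)g(x)^2\le R^2$.

\begin{theorem}\label{thm:mixing}
For every $x\in V$,
\begin{align*}
\|P^n(x,\cdot)-m\|_\TV&\ge\tfrac14&&\text{for }1\le n\le cR^2,\\
\|P^n(x,\cdot)-m\|_\TV&\le C\exp\Big(\frac{d(o,x)}R-\frac{cn}{R^2}\Big)&&\text{for all }n\ge0.
\end{align*}
Every eigenvalue $\beta\ne1$ of $P$ satisfies $|\beta|\le\exp(-c/(1+\dobs)^2)$.
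\end{theorem}

\begin{proof}
By Theorem~\ref{thm:center}, the measure $P^n(x,\cdot)$ gives mass at least $19/20$ to a ball of radius $C\sqrt n$, where $C\ge1$. If $1\le C\sqrt n\le c_0R$, this ball has $m$-measure less than $2/3$ by \eqref{eq:smallballs}. This proves the lower bound.

For the upper bound, we follow the proof of Harris' theorem in \cite{HM}. As $m(B(o,2R))\ge\frac34$, Lemma~\ref{lem:borell} applies with $\rho=2R$. It provides $n_0\simeq R^2$ and $F=e^{ag}$, with $c/R\le a\le1/R$, such that
\[
P^{jn_0}F\le\gamma F+K\qquad\text{for all }j\ge1.
\]
Here $\gamma\in(0,1)$ and $K=2/(1-\gamma)$ depend only on $P_0$. Let $\Lambda=4K/(1-\gamma)$. The set $\{F\le\Lambda\}$ has diameter $O(R)$. By \eqref{eq:TV}, we can fix $j\le C$ so that $Q=P^{jn_0}$ satisfies $\|Q(x,\cdot)-Q(y,\cdot)\|_\TV\le\frac12$ on this set. Define
\[
\varrho(x,y)=1_{\{x\ne y\}}\Big(1+\frac{F(x)+F(y)}{8K}\Big).
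\]
Let $x\ne y$ and $S=F(x)+F(y)$. Let $(X,Y)$ be a maximal coupling of $Q(x,\cdot)$ and $Q(y,\cdot)$. If $S\le\Lambda$, then
\[
\E\varrho(X,Y)\le\frac34+\gamma\frac S{8K}.
\]
If $S>\Lambda$, then $2K\le(1-\gamma)S/2$ and $S/(8K)\ge\frac12$, and
\[
\E\varrho(X,Y)\le1+\frac{1+\gamma}2\cdot\frac S{8K}.
\]
In both cases $\E\varrho(X,Y)\le(1-c)\varrho(x,y)$. Iterating and averaging over $y$ with respect to $m$ gives
\[
\|Q^i(x,\cdot)-m\|_\TV\le(1-c)^i\sum_ym(y)\varrho(x,y)\lesssim(1-c)^iF(x).
\]
The upper bound follows, since the distance to $m$ is non-increasing in time.

An eigenfunction for $\beta\ne1$ has mean zero with respect to $m$. Letting $n\to\infty$ in the upper bound shows $|\beta|\le e^{-c/R^2}$, and Theorem~\ref{thm:obs} finishes the proof.
\end{proof}

\subsection{Isoperimetry and log-Sobolev inequalities}\label{sec:reversible}

We now assume that $G$ is reversible. Let $\mathcal E(u,v)=\sum_xm(x)(u(x)-Pu(x))v(x)$, and let $\lambda_1$ be the smallest positive eigenvalue of $I-P$. The boundary measure and the Cheeger constant are
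\[
|\partial W|=\sum_{x\in W,\,y\notin W}m(x)P(x,y)d(x,y),\qquad h=\min_{0<m(W)\le1/2}\frac{|\partial W|}{m(W)}.
\]
The log-Sobolev constant and its modified version are
\[
\alpha=\inf_f\frac{\mathcal E(f,f)}{\Ent_m(f^2)},\qquad\amod=\inf_{f>0}\frac{\mathcal E(f,\log f)}{\Ent_m(f)},
\]
where the infima run over the functions with non-zero denominator. We use the following known results.
\begin{enumerate}
\item[(a)] $4\alpha\le\amod\le2\lambda_1$, see \cite{BT}, and Cheeger's inequality $h^2\le2\lambda_1$.
\item[(b)] Under non-negative Ollivier curvature, for $m(W)\le\frac12$ and $0<\eps\le\frac18$,
\[
|\partial W|\ge P_0\frac{(m(W)\wedge\eps)\log(1/\eps)}{6\dobs^{(\eps)}},
\]
see \cite[Theorem~6.1]{Mu}.
\item[(c)] If $|\partial W|\ge b\,m(W)\sqrt{\log(1/m(W))}$ whenever $0<m(W)\le\frac12$, then $\alpha\gtrsim b^2$, see \cite[Remark~5]{Ho}.
\end{enumerate}
Finally, we define
\[
R_\psi=\min\Big\{r\ge1:\sum_xm(x)e^{d(o,x)^2/r^2}\le2\Big\}.
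\]

\begin{theorem}\label{thm:constants}
Let $G$ be a finite reversible lazy metric Markov chain with non-negative Ollivier curvature. Then
\[
h\simeq\frac1R,\qquad\lambda_1\simeq\frac1{R^2},\qquad\alpha\simeq\amod\simeq\frac1{R_\psi^2}.
\]
\end{theorem}

\begin{proof}
The function $f$ in \eqref{eq:variance} satisfies $\mathcal E(f,f)\le1$, and we always have $\lambda_1\le1$. So Theorem~\ref{thm:obs} gives $\lambda_1\lesssim1/R^2$. By (b) with $\eps=1/8$ and by $\dobs\lesssim R$, we have $h\gtrsim1/R$. Cheeger's inequality now proves the first two claims.

By Markov's inequality, every set of measure at least $\eps$ meets the ball around $o$ of radius $R_\psi\sqrt{\log(2/\eps)}$. Hence $\dobs^{(\eps)}\lesssim R_\psi\sqrt{\log(1/\eps)}$ for $\eps\le1/8$. Applying (b) with $\eps=m(W)/4$, and then (c) and (a), we get
\[
\amod\ge4\alpha\gtrsim1/R_\psi^2.
\]

For the converse, we use Herbst's argument. As $g$ is $1$-Lipschitz, we have $\mathcal E(e^{tg},tg)\le t^2\sum_xm(x)e^{tg(x)}$ for $t>0$. By the definition of $\amod$,
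\[
\frac d{dt}\Big(\frac1t\log\sum_xm(x)e^{tg(x)}\Big)\le\frac1\amod.
\]
Let $\bar g=\sum_xm(x)g(x)$. Integrating in $t$ and applying Chernoff's inequality gives
\[
m(g\ge\bar g+r)\le e^{-\amod r^2/4}\qquad\text{for }r\ge0.
\]
By the first part of the proof and (a),
\[
1\vee\bar g\le R\lesssim\lambda_1^{-1/2}\lesssim\amod^{-1/2}.
\]
Hence $R_\psi\lesssim\amod^{-1/2}$, which completes the proof.
\end{proof}

\end{document}
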